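\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\def\<{\langle}
\def\>{\rangle}
\def\H{{\cal H}}
\def\K{{\cal K}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\Gr{{\rm Gr}}
\def\Spin{{\rm Spin}}
\def\Hom{{\rm Hom}}
\def\tr{{\rm tr}}

\begin{document}

\title{The rational invariants of five and six qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the fields of rational SLOCC invariants of five and six qubits
are generated by 17 and 46 algebraically independent functions, and we give
the 17 generators explicitly. For every $n\ge 7$, the field of invariants of
$n$ qubits is shown to be a purely transcendental extension of the field of
invariants of a spinor of $\Spin(2n+1)$.
\end{abstract}

\maketitle

\section{\label{intro}Introduction}

Pure states of $n$ qubits are usually classified up to reversible stochastic
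local operations (SLOCC), and the invariants of these operations are the
natural coordinates on the set of classes. For four qubits, Luque and Thibon
\cite{LT4} proved that the algebra of polynomial invariants is free, on
generators of degrees $2,4,4,6$. This fails for five qubits. The Hilbert series
\cite{LT5} shows that at least 27 generators are needed in degrees up to 8,
whereas only 17 invariants can be independent. Later work has produced
invariants of low degree \cite{DO}, spanning sets in each degree \cite{GW},
and normal form algorithms for general states \cite{OT}. To our knowledge, no
system of invariants which is both complete and free of relations has been
obtained for any $n>4$.

In this paper, we show that such systems exist for five and six qubits, as soon
as quotients of polynomials are allowed. We also reduce the same question for
all larger $n$ to a classical problem on spinors.

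Let $V_1,\ldots,V_n$ be copies of $\C^2$, let
$\H_n=V_1\otimes\cdots\otimes V_n$, and let
\begin{equation}
\K_n=\C(\H_n)^{SL(2,\C)^n}
\end{equation}
be the field of invariant rational functions. A field is {\it rational} if it
is generated over $\C$ by algebraically independent elements. The result of
\cite{LT4} implies that $\K_4$ is rational, and $\K_2,\K_3$ are generated by
the determinant and the hyperdeterminant. Denote by $S_k$ the spin
representation of $\Spin(2k+1)$, of dimension $2^k$. We prove the following.

\medskip
\noindent{\bf (A)} {\it The field $\K_5$ is rational. It is generated by the 17
algebraically independent functions listed in (\ref{K5}).}

\smallskip
\noindent{\bf (B)} {\it The field $\K_6$ is rational, of transcendence degree
46.}

\smallskip
\noindent{\bf (C)} {\it For $n\ge 7$, the field $\K_n$ is isomorphic to
$\C(S_n)^{\Spin(2n+1)}(t_1,\ldots,t_{2n(n-1)})$, where the $t_i$ are
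indeterminates.}
\medskip

The closest results in quantum information theory concern {\it mixed} states,
whose fields of local unitary invariants were proved rational by Candelori,
Chernyak, Klein and Rekuski \cite{CCKR,CCK}. Their construction for two qubits
is an ingredient of (A). Pure states are harder, since the representation is
irreducible and has no small summand from which to build a frame. The
rationality question for moduli spaces of tensors is raised in \cite{Bie}.

In algebra, the closest results are those of Merkurjev \cite{Mer} and of
Reichstein and Scavia \cite{RS} on Noether's problem for spin groups. They
concern {\it stable} rationality, in which extra indeterminates may be
adjoined. Stable versions of (A), (B) and (C) can be extracted from these
papers by way of the Pauli group, which is extraspecial up to scalars. The
point here is that no indeterminate has to be adjoined to $\K_n$. The use of
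$G_2\times G_2\subset\Spin(14)$ in the proof of (B) follows \cite{Mer,RS}.

Our method for five qubits is to decompose the state into four product terms,
and to attach to them a two-qubit operator. For more qubits, we merge the
parties one after another into spinors, counting the free parameters released
at each step. For six qubits, these parameters are just sufficient to reduce
the group to a finite one. The required facts on generic stabilizers are proved
in the Appendix.

\section{\label{tools}Rational quotients}

If a linear algebraic group $\Gamma$ acts on an irreducible complex variety
$Y$, we write $Y/\Gamma$ for any variety with function field $\C(Y)^\Gamma$.
The sign $\sim$ denotes birational equivalence. The action is {\it generically
free} if the stabilizers are trivial on a dense open set. We shall use three
standard facts \cite{PV,BK,CGR}.

\smallskip
{\it Separation.} Rational invariants which separate the orbits in a dense open
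subset of $Y$ generate $\C(Y)^\Gamma$. Moreover,
$\dim Y/\Gamma\ge\dim Y-\dim\Gamma$, with equality for a generically free
action.

\smallskip
{\it Slices.} Suppose that an equivariant rational map from $Y$ to a
homogeneous space $\Gamma/L$ has an irreducible fibre $Y_0$ over the base
point. Then $Y/\Gamma\sim Y_0/L$, and $\Gamma$ is generically free on $Y$ if
and only if $L$ is generically free on $Y_0$. In particular,
$(Y\times\Gamma/L)/\Gamma\sim Y/L$.

\smallskip
{\it The no-name lemma.} If $\Gamma$ is generically free on $Y$, an equivariant
vector bundle over a stable open subset of $Y$ has a basis of invariant
rational sections. Hence, if $E$ is such a bundle, or the associated bundle of
projective spaces or of Grassmannians, and if $d$ is the dimension of its
fibres, then $E/\Gamma\sim Y/\Gamma\times\C^d$.

\smallskip
It is convenient to work with rays, and to set
\begin{equation}
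X_n=\PP(\H_n)/PGL(2)^n\,.
\end{equation}
A semisimple group has no nontrivial character, so that its rational invariants
in a linear representation are quotients of polynomial ones. The field of
invariants is thus generated by homogeneous elements, and for $n\ge2$
\begin{equation}\label{cone}
\K_n=\C(X_n)(f)\,,
\end{equation}
where $f$ is a homogeneous rational invariant of least positive degree. This
$f$ is transcendental over $\C(X_n)$. The same remark applies to
$\Spin(2n+1)$ acting on $S_n$, for $n\ge 7$.

\section{\label{five}A fundamental set of invariants for five qubits}

Set $A=V_1\otimes V_2$ and $B=V_3\otimes V_4$. A generic state can be written
\begin{equation}\label{dec}
\Psi=\sum_{i=1}^4 a_i\otimes b_i\otimes c_i\,,
\end{equation}
where $(a_i)$ and $(b_i)$ are bases of $A$ and $B$, and the $c_i\in V_5$ are
pairwise non-proportional. Indeed, write
$\Psi=M_0\otimes|0\>+M_1\otimes|1\>$ with $4\times4$ matrices $M_0,M_1$. Then
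the $a_i$ are the eigenvectors of $M_1M_0^{-1}$. This also shows that the four
terms are unique up to order. Therefore, a rational function of the
$a_i,b_i,c_i$ is a rational function of $\Psi$ if it is unchanged when the
terms are renumbered, and when $a_i,b_i,c_i$ are multiplied by three scalars
with product 1.

Let $[\,,\,]$ be the invariant skew form on each $V_j$. The space $A$ carries
the symmetric form $\<x\otimes y,x'\otimes y'\>=[x,x'][y,y']$. There is also an
equivariant surjection $\pi:\Lambda^2B\rightarrow S^2V_3$, given by
\begin{equation}
\pi\bigl((x\otimes y)\wedge(x'\otimes y')\bigr)=[y,y']\,xx'\,.
\end{equation}
For $i\ne j$, put $g_{ij}=\<a_i,a_j\>$, $p_{ij}=[c_i,c_j]$ and
\begin{equation}
v_{ij}=v_{ji}=g_{ij}\,p_{ij}\,\pi(b_i\wedge b_j)\,.
\end{equation}
These six vectors of the three-dimensional space $S^2V_3$ are unchanged by the
above rescalings.

Let $m=ij|kl$ run over the three ways of splitting $\{1,2,3,4\}$ into two
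pairs, and set
\begin{equation}
s_{ij|kl}=v_{ij}+v_{kl}\,,\qquad
y_i=\sum_{j\ne i}(v_{ij}-v_{kl})\,,
\end{equation}
where $\{k,l\}$ is the complement of $\{i,j\}$. We have $\sum_iy_i=0$ and
$y_i+y_j=2(v_{ij}-v_{kl})$, so that this is an invertible change of variables.
We shall see that the $s_m$ are generically a basis of $S^2V_3$. We can then
define a $4\times3$ matrix $Z$, with zero column sums, by
\begin{equation}
y_i=\sum_m Z_{im}\,s_m\,.
\end{equation}
To know $Z$ is the same as to know the space of linear relations between the
$v_{ij}$. Let
\begin{equation}
\lambda_i=\sum_m Z_{im}\,,\qquad
\mu_{ij|kl}=\lambda_i\lambda_j+\lambda_k\lambda_l\,.
\end{equation}
The $\lambda_i$ add up to zero. If they are distinct, so are the $\mu_m$, since
$\mu_{ij|kl}-\mu_{ik|jl}=(\lambda_i-\lambda_l)(\lambda_j-\lambda_k)$.

Our first six invariants are
\begin{equation}\label{Iab}
I_{\alpha\beta}=\sum_{i,m}\lambda_i^\alpha\,\mu_m^\beta\,Z_{im}\,,
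\quad \alpha=1,2,3,\quad\beta=1,2\,.
\end{equation}
For the seventh, set $P_{12|34}=p_{12}p_{34}$, $P_{13|24}=p_{13}p_{42}$ and
$P_{14|23}=p_{14}p_{23}$. These numbers add up to zero, and their ratios are
equivalent to the cross-ratio of the $c_i$. A renumbering permutes them up to a
common sign, and a rescaling multiplies them by a common factor. We take
\begin{equation}\label{J}
J=\frac{\sum_m\mu_m^2P_m}{\sum_m\mu_mP_m}\,.
\end{equation}

The next nine come from the traceless operator $\rho$ on $A$ defined by
$\rho\,a_i=\lambda_ia_i$. Expand it on the Pauli matrices,
\begin{equation}
\rho=r\cdot\sigma\otimes1+1\otimes r'\cdot\sigma
+\sum_{\alpha,\beta}C_{\alpha\beta}\,\sigma_\alpha\otimes\sigma_\beta\,.
\end{equation}
The group $SL(V_1)\times SL(V_2)$ acts on $(r,r',C)$ through
$SO(3)\times SO(3)$. Following \cite{CCKR}, we form the vectors
$q=r\times Cr'$, $q'=r'\times C^Tr$, $w=r\times q$, $w'=r'\times q'$, and the
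complex bilinear products
\begin{align}
f_1&=r\cdot r\,,&f_2&=r'\cdot r'\,,&f_3&=q\cdot q\,,\nonumber\\
f_4&=q'\cdot q'\,,&f_5&=r\cdot Cr'\,,&f_6&=q\cdot Cq'\,,\label{fi}\\
f_7&=q\cdot Cw'\,,&f_8&=w\cdot Cq'\,,&f_9&=w\cdot Cw'\,.\nonumber
\end{align}
When $f_1f_2f_3f_4\ne0$, they determine $\rho$ up to conjugation by
$SL(V_1)\times SL(V_2)$. Indeed, $f_1,\ldots,f_4$ determine the orthogonal
frames $(r,q,w)$ and $(r',q',w')$ up to rotations. The entries of $C$ in these
frames are $f_5,\ldots,f_9$, together with $r\cdot Cq'=q\cdot Cr'=0$,
$w\cdot Cr'=-f_3$ and $r\cdot Cw'=-f_4$.

The 16 functions (\ref{Iab}), (\ref{J}), (\ref{fi}) do not depend on the
numbering or on the scaling of the terms in (\ref{dec}). They are invariant
under $SL(2,\C)^5$, and homogeneous of degree 0 in $\Psi$. It remains to check
that they are defined on a dense open set, and that they separate the orbits
there. Both points rest on the following remark.

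\smallskip
{\it An element $h\in GL(B)$ preserves $\ker\pi\subset\Lambda^2B$ if and only
if $h=h_3\otimes h_4$, with $h_j\in GL(V_j)$.}
\smallskip

The condition is clearly sufficient. Conversely, we have
$\ker\pi=\Lambda^2V_3\otimes S^2V_4$. The Pl\"ucker quadratic form restricts to
a nonzero invariant form on this space, hence to a multiple of the discriminant
on $S^2V_4$. The decomposable elements of $\ker\pi$ therefore represent exactly
the planes $V_3\otimes y$, and $h$ permutes these planes. After composing $h$
with a suitable $1\otimes h_4^{-1}$, we may assume that it preserves three of
them, say for $y=|0\>$, $|1\>$ and $|0\>+|1\>$. This forces $h=h_3\otimes1$,
which proves the remark.

It follows that the $GL(B)$-orbit of $\ker\pi$ has dimension $16-7=9$, and is
dense in the Grassmannian $\Gr(3,\Lambda^2B)$. Now fix $(a_i)$ and $(c_i)$ with
all $g_{ij}p_{ij}\ne0$. The space of relations between the $v_{ij}$ is the
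inverse image of $\ker\pi$ under the isomorphism $\C^6\rightarrow\Lambda^2B$
which sends the basis vectors to the $g_{ij}p_{ij}\,b_i\wedge b_j$. As the
basis $(b_i)$ varies, this space thus runs over a dense subset of
$\Gr(3,\C^6)$. So the $s_m$ are generically a basis, and $Z$ is a generic
matrix with zero column sums, independent of the $a_i$ and $c_i$. Consequently,
the $\lambda_i$ are generically distinct, the denominator of $J$ is nonzero,
and $\rho$ is a generic traceless operator, for which $f_1f_2f_3f_4\neq0$.

Let $\Psi$ and $\tilde\Psi$ be two states satisfying all these conditions, on
which the 16 functions agree. By the equality of the $f_j$, we can transform
$\tilde\Psi$ by $SL(V_1)\times SL(V_2)$ so that $\tilde\rho=\rho$. After
renumbering and rescaling, we then have $\tilde\lambda_i=\lambda_i$ and
$\tilde a_i=a_i$.

Since the $\mu_m$ are distinct, the linear forms $\sum\mu_mP_m$ and
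$\sum\mu_m^2P_m$ are coordinates on the plane $\sum P_m=0$. Hence $J$
determines the cross-ratio of the $c_i$. Acting by $SL(V_5)$, and absorbing
scalars into the $\tilde b_i$, we obtain $\tilde c_i=c_i$.

Next, the sum (\ref{Iab}) vanishes for $\alpha=0$, and equals
$\sum_i\lambda_i^{\alpha+1}$ for $\beta=0$. It thus takes the same value on the
two states for all $0\le\alpha\le3$ and $0\le\beta\le2$. Inverting two
Vandermonde matrices, we get $\tilde Z=Z$.

The $\tilde v_{ij}$ and the $v_{ij}$ therefore satisfy the same linear
relations. As the factors $g_{ij}p_{ij}$ are also the same, the map
$h:b_i\mapsto\tilde b_i$ preserves $\ker\pi$. By the remark,
$h=h_3\otimes h_4$, so that $\tilde\Psi$ is proportional to a SLOCC transform
of $\Psi$.

The 16 functions thus generate $\C(X_5)$. They are algebraically independent,
since $\dim X_5\ge31-15=16$. Finally, all homogeneous invariants have even
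degree, and nonzero polynomial invariants $D_x$ and $F$, of degrees 4 and 6,
are constructed in \cite{LT5}. By (\ref{cone}),
\begin{equation}\label{K5}
\K_5=\C\bigl(f_1,\ldots,f_9,\ I_{11},\ldots,I_{32},\ J,\ F/D_x\bigr)\,,
\end{equation}
which proves (A).

\section{\label{spinors}The moduli space of qubits in terms of spinors}

From now on, $n\ge6$. A qubit is the spin representation $S_1$, and
$PGL(2)=SO(3)$. More generally, for a partition $\kappa=(k_1,\ldots,k_r)$ of
$n$, with parts written in any order, we identify $\H_n$ with
$S_{k_1}\otimes\cdots\otimes S_{k_r}$ and set
\begin{equation}
G_\kappa=\prod_i SO(2k_i+1)\,,\qquad X_\kappa=\PP(\H_n)/G_\kappa\,.
\end{equation}
Thus $X_n=X_{(1^n)}$.

For $k\ge2$, let $\Gamma_k=PSO(2k+2)$. This is a simple group with trivial
centre, and it acts on $\PP(S_k)$ through a half-spin representation. Let
$k=a+b$. The nondegenerate subspaces of dimension $2a+1$ form a dense orbit of
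$\Gamma_k$ in $\Gr(2a+1,2k+2)$, with stabilizer $SO(2a+1)\times SO(2b+1)$. The
half-spin representation restricts to this subgroup as $S_a\otimes S_b$. In the
same way, $\Gamma_k$ has a dense orbit in $\PP^{2k+1}$, with stabilizer
$SO(2k+1)$, to which the half-spin representation restricts as $S_k$.

Let $\nu$ be a partition of $n-k$. Write $\PP=\PP(\H_n)$,
$\Gr=\Gr(2a+1,2k+2)$ and $\Gamma=\Gamma_k\times G_\nu$. By the slice property,
\begin{eqnarray}
X_{(a,b,\nu)}&\sim&(\PP\times\Gr)/\Gamma\,,\label{s1}\\
X_{(k,\nu)}&\sim&(\PP\times\PP^{2k+1})/\Gamma\,.\label{s2}
\end{eqnarray}
Call a partition of $n$ {\it admissible} if $n\ge7$, or if $n=6$ and its parts
are at most 3. We prove in the Appendix that

\smallskip
\noindent{\bf (F)} {\it If $\kappa$ is admissible, $G_\kappa$ is generically
free on $\PP$. If moreover $\kappa=(2,\nu)$, the same is true of
$\Gamma_2\times G_\nu$.}
\smallskip

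Assume that $(k,\nu)$, and hence $(a,b,\nu)$, is admissible. We compare
(\ref{s1}) and (\ref{s2}) in two ways.

Suppose first that $a=b=1$. Then $\Gamma_2=PGL(4)$, $S_2=\C^4$, and the vector
representation is $\Lambda^2S_2$. Let ${\cal O}(-1)$ be the tautological line
bundle on $\PP$, and consider $\Lambda^2S_2\otimes{\cal O}(-2)$. A central
element $\zeta$ of $SL(4)$ acts on it by $\zeta^2\cdot\zeta^2=1$. The centres
of the spin groups covering $G_\nu$ act by $\pm1$ on ${\cal O}(-1)$, hence
trivially on ${\cal O}(-2)$. So this is a $\Gamma$-equivariant bundle of rank
6. Its bundles of 3-planes and of lines are $\PP\times\Gr$ and
$\PP\times\PP^5$. By (F) and the no-name lemma, the quotients (\ref{s1}) and
(\ref{s2}) are birational to $\PP/\Gamma\times\C^9$ and
$\PP/\Gamma\times\C^5$. Therefore
\begin{equation}\label{E1}
X_{(1,1,\nu)}\sim X_{(2,\nu)}\times\C^4\,.
\end{equation}

For general $a$ and $b$, we use instead the product
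$\PP\times\Gr\times\PP^{2k+1}$. Let ${\cal T}$ be the tautological bundle on
$\Gr$. Its rank is odd, so that $-1\in SO(2k+2)$ acts trivially on
$\C^{2k+2}\otimes\det{\cal T}$. This is thus a $\Gamma$-equivariant bundle over
$\PP\times\Gr$, and our product is its projectivization. Similarly, the tensor
product of $\C^{2k+2}$ with the tautological line bundle of $\PP^{2k+1}$ is
$\Gamma$-equivariant over $\PP\times\PP^{2k+1}$, and our product is its bundle
of $(2a+1)$-planes. By (F) and the slice property, $\Gamma$ is generically free
on both bases. Since $\dim\Gr=2k+1+4ab$, the no-name lemma gives
\begin{equation}\label{E2}
X_{(a,b,\nu)}\times\C^{2k+1}\sim X_{(k,\nu)}\times\C^{2k+1+4ab}\,.
\end{equation}

Thus, merging two parts releases $4ab$ free parameters, provided that $2k+1$
are already available. Two applications of (\ref{E1}) supply eight parameters,
and seven are needed to merge the parts 2 and 1. Hence, for all $n\ge6$,
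\begin{equation}
X_n\sim X_{(2,2,1^{n-4})}\times\C^8\sim X_{(3,2,1^{n-5})}\times\C^{16}\,.
\end{equation}
For $n=6$, we merge the remaining 2 and 1, and find
\begin{equation}\label{X6}
X_6\sim X_{(3,3)}\times\C^{24}\,.
\end{equation}
For $n\ge7$, we merge instead 3 and 2, which needs 11 parameters and releases
24. This is the case $k=5$ of
\begin{equation}
X_n\sim X_{(k,1^{n-k})}\times\C^{2k(k-1)}\,,\qquad 5\le k\le n\,.
\end{equation}
The step from $k$ to $k+1$ needs $2k+3\le2k(k-1)$ parameters and releases $4k$,
so that the formula follows by induction. For $k=n$, it reads
\begin{equation}
X_n\sim\PP(S_n)/SO(2n+1)\times\C^{2n(n-1)}\,.
\end{equation}
Together with (\ref{cone}), this proves (C).

\section{\label{six}The field of invariants of six qubits}

By the slice property,
\begin{equation}
X_{(3,3)}\sim\bigl(\PP(S_6)\times\Gr(7,14)\bigr)/PSO(14)\,.
\end{equation}
We now take the slice with respect to the other factor. According to Sato and
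Kimura \cite{SK}, $GL(1)\times\Spin(14)$ has a dense orbit in the half-spin
representation, and the Lie algebra of the generic stabilizer is
${\mathfrak g}_2\oplus{\mathfrak g}_2$. Thus $PSO(14)$ has a dense orbit in
$\PP(S_6)$, whose stabilizer $N$ has identity component $G_2\times G_2$. We get
\begin{equation}
X_{(3,3)}\sim\Gr(7,14)/N\,,
\end{equation}
and $N$ is generically free on $\Gr(7,14)$, by (F).

Let $O$ be the seven-dimensional space of imaginary complex octonions, which is
the smallest nontrivial representation of $G_2$. Under $G_2\times G_2$, the
vector representation can only be the orthogonal sum $W=O\oplus O$. Since $G_2$
has no outer automorphism, Schur's lemma shows that the normalizer of
$G_2\times G_2$ in $O(14)$ is generated by this group and by the maps
$(x,y)\mapsto(\pm x,\pm y)$ and $(x,y)\mapsto(\pm y,\pm x)$. Among these maps,
those of determinant 1 are $\pm1$ and $(x,y)\mapsto\pm(-y,x)$. After rescaling
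the second summand by $\sqrt{-1}$, the latter become scalar multiples of the
exchange $\tau(x,y)=(y,x)$.

We may therefore replace $N$ by an isomorphic linear group
$\Lambda\subset GL(W)$, equal either to $G_2\times G_2$ or to its extension by
$\tau$. The argument below covers both cases.

Consider the variety $Y$ of triples
\begin{equation}
\bigl(U,\ [x_1,y_1],\ [x_2,y_2]\bigr)\,,
\end{equation}
where $U\in\Gr(7,W)$, where $[x_1,y_1]\in\PP(W)$ has non-isotropic components,
and where $[x_2,y_2]\in\PP(x_1^\perp\oplus y_1^\perp)$. It is obtained from
$\Gr(7,W)$ by two equivariant projective bundles, with fibres of dimensions 13
and 11. By the no-name lemma and (\ref{X6}),
\begin{equation}\label{Y}
Y/\Lambda\sim X_{(3,3)}\times\C^{24}\sim X_6\,.
\end{equation}

Recall that non-isotropic elements $x_1,x_2,x_3$ of $O$ form a {\it basic
triple} if $x_2$ is orthogonal to $x_1$, and $x_3$ is orthogonal to $x_1$,
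$x_2$ and $x_1x_2$. In this case,
\begin{equation}
x_1,\ x_2,\ x_1x_2,\ x_3,\ x_1x_3,\ x_2x_3,\ (x_1x_2)x_3
\end{equation}
is an orthogonal basis of $O$, and $G_2$ acts simply transitively on the basic
triples of unit vectors \cite{SV}. It is thus transitive on the corresponding
triples of lines, and the stabilizer is the group $\Z_2^3$ of sign changes of
$x_1,x_2,x_3$.

For a generic point of $Y$, let $D$ be the span of $x_1,x_2,x_1x_2$, and let
$D'$ be that of $y_1,y_2,y_1y_2$. Set
\begin{equation}
W_6=D\oplus D'\,,\qquad W_8=D^\perp\oplus D'^\perp\,,
\end{equation}
so that $W=W_6\oplus W_8$. The seven-dimensional space $U$ meets $W_8$ in a
line $\ell=[x_3,y_3]$, which is a generic point of $\PP(W_8)$. Hence
$(x_1,x_2,x_3)$ and $(y_1,y_2,y_3)$ are basic triples, defined up to scalars.

This gives an equivariant rational map from $Y$ to the homogeneous space
$\Lambda/\Phi$ of pairs of basic triples of lines. Here $\Phi$ is the finite
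group $\Z_2^3\times\Z_2^3$, extended by $\tau$ if $\tau\in\Lambda$. To describe
the fibre $Y_0$, fix a basic triple $(e_1,e_2,e_3)$ in the first summand, and
let $e_i'=\tau e_i$. The spaces $W_6$ and $W_8$ are now fixed, and
\begin{equation}
W_8=W_2\oplus W_6'\,.
\end{equation}
In this decomposition, $W_2$ is spanned by $e_3,e_3'$, and $W_6'$ by $e_1e_3$,
$e_2e_3$, $(e_1e_2)e_3$ and their images under $\tau$. All these spaces are
stable under $\Phi$.

A point of $Y_0$ consists of a line in each of the three planes spanned by
$e_i,e_i'$, the third line being $\ell$, together with a linear map
\begin{equation}
W_6\longrightarrow W_8/\ell=(W_2/\ell)\oplus W_6'\,,
\end{equation}
whose graph is $U/\ell$. So $Y_0$ is irreducible. It is birational to a tower
of equivariant bundles over the vector space
\begin{equation}
R=\Hom(W_6,W_6')\,,
\end{equation}
consisting of three bundles of projective lines and of the vector bundle
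$\Hom(W_6,W_2/\ell)$, of rank 6.

The group $\Phi$ acts faithfully on $R$. Indeed, an element acting trivially
must act by one and the same scalar on $W_6$ and on $W_6'$. It then preserves
the two summands of $W$. On the first one, its signs satisfy
$\epsilon_1=\epsilon_2=\epsilon_1\epsilon_2=\epsilon_1\epsilon_3$, so that they
all equal 1, and likewise on the second. A faithful action of a finite group on
an irreducible variety is generically free. Hence, by (\ref{Y}), the slice
property and the no-name lemma,
\begin{equation}\label{R}
X_6\sim Y_0/\Phi\sim R/\Phi\times\C^9\,.
\end{equation}

Finally, let $R_0$ be the span of the six vectors $e_i,e_i'$, with coordinates
$\xi_i,\eta_i$. This is another faithful representation of $\Phi$. If
$\tau\notin\Phi$, its field of invariants is generated by the $\xi_i^2$ and the
$\eta_i^2$. Otherwise, it is generated by the six functions
\begin{equation}
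\xi_i^2+\eta_i^2\,,\qquad(\xi_1^2-\eta_1^2)(\xi_i^2-\eta_i^2)\,,
\qquad i=1,2,3\,.
\end{equation}
In both cases, $R_0/\Phi\sim\C^6$. Applying the no-name lemma to the two
projections of $R\oplus R_0$, we obtain
\begin{equation}
R/\Phi\times\C^6\sim R_0/\Phi\times\C^{36}\sim\C^{42}\,.
\end{equation}
By (\ref{R}), $X_6\sim\C^{45}$, and (B) follows from (\ref{cone}).

\section{\label{concl}Conclusion}

The generic SLOCC classes of up to six qubits can be labelled by independent
rational coordinates. For five qubits, the test of equivalence is concrete. One
diagonalizes a $4\times4$ matrix, solves a linear system, and compares 16
numbers, or 17 if the scale of the state matters. Nine of these numbers are
invariants of a single two-qubit operator. The moduli space of five-qubit pure
states is thus birational to the product of $\C^7$ with the complexified moduli
space of two-qubit mixed states.

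These statements concern generic states only. Unlike the four polynomials of
\cite{LT4}, our generators have poles, and they do not describe the null cone.
For six qubits, we have proved that 46 independent generators exist, but we
have not written them out.

We do not decide whether $\K_n$ is rational for $n\ge7$. However, (C) locates
the difficulty exactly. By (F), $\Spin(2n+1)$ is generically free on $S_n$ for
these values of $n$. So $\K_n$ is stably rational if and only if the stable
form of Noether's problem has a positive answer for $\Spin(2n+1)$. The positive
answers of \cite{RS} stop at $\Spin(14)$, which corresponds to six qubits, and
a negative answer from $\Spin(15)$ on was conjectured in \cite{Mer}. A complete
and independent system of invariants for seven or more qubits would disprove
that conjecture.

\appendix

\section{\label{app}Generic stabilizers}

To prove (F), we use the criterion of Andreev, Vinberg and Elashvili
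\cite{AVE}. The {\it index} of a simple Lie algebra in a representation $M$ is
the ratio $\tr_M(x^2)/\tr(({\rm ad}\,x)^2)$. The criterion states that a
connected semisimple group has finite generic stabilizers in $M$ if each of its
simple factors has index greater than 1.

Let $L$ be one of the groups in (F). We arrange the parts of $\kappa$ into
blocks. Each part $k\ge2$ is a block of size $k$. The parts equal to 1 are
paired into blocks of size 2, and at most one of them remains as a block of
size 1. Put $\Gamma_1=PGL(2)$, and let $\hat\Gamma$ be the product of the
groups $\Gamma_k$ over the sizes $k$ of the blocks. Then $\hat\Gamma$ acts on
$\PP(\H_n)$, and $L$ is a product of subgroups of its factors. These subgroups
are proper, except for the block of size 1, if there is one, and for the factor
$\Gamma_2$ in the second assertion of (F).

Let $x=(t_1,\ldots,t_{k+1})$ belong to the standard Cartan subalgebra of a
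factor $\Gamma_k$, with $k\ge2$. The weights of the half-spin representation
are of the form $\frac12\sum\pm t_i$, and the roots are $\pm t_i\pm t_j$. Hence
\begin{equation}
\tr_{\H_n}(x^2)=2^{n-2}\sum t_i^2\,,\quad
\tr(({\rm ad}\,x)^2)=4k\sum t_i^2\,.
\end{equation}
The index of this factor is thus $2^{n-4}/k$, and that of $\Gamma_1$ is
$2^{n-3}$. For an admissible partition, these numbers are all greater than 1.
The simply connected cover of $\hat\Gamma$ therefore has finite generic
stabilizers in $\H_n$.

Moreover, $\dim\hat\Gamma<2^n$. Indeed, this dimension is at most
$(n+1)(2n+1)$ for $n\ge7$, and at most 56 for $n=6$. So there is a nonconstant
homogeneous polynomial invariant. If it does not vanish at $\Psi$, an element
which fixes the ray of $\Psi$ multiplies $\Psi$ by a root of unity of bounded
order. It follows that the stabilizer $\Sigma\subset\hat\Gamma$ of a generic
ray is finite.

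Since the $\Gamma_k$ are simple with trivial centre, the kernel of the action
of $\hat\Gamma$ on $\hat\Gamma/L$ is the product of the factors contained in
$L$. The sizes of the corresponding blocks add up to some $s\le3\le n/2$.
Regarded as a $2^s\times2^{n-s}$ matrix, a generic $\Psi$ has rank $2^s$, so
that no nontrivial element of this kernel fixes its ray. Thus the finite group
$\Sigma$ acts faithfully on the irreducible variety $\hat\Gamma/L$, and hence
generically freely.

The points of $\PP(\H_n)\times\hat\Gamma/L$ with trivial stabilizer therefore
form a dense set. This set is constructible, so that it contains a dense open
subset. By the slice property, $L$ is generically free on $\PP(\H_n)$, which
proves (F).

\end{document}
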